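# Phase diagram of the Boolean SK model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, at every temperature and in every field, when the Sherrington–Kirkpatrick model with spins in $\{0,1\}$ is replica symmetric, and how the symmetry breaks otherwise. An equilibrium phase is replica symmetric if and only if the de Almeida–Thouless condition holds. In every other equilibrium phase the Parisi measure is supported on an interval, so no finite number of breaking steps is exact. The key step shows that every glassy equilibrium phase has density above $1/4$. We also prove that the zero-field free energy is not analytic in the temperature, and that at low temperature the field drives exactly one first-order transition.

---

The free energy of the Sherrington–Kirkpatrick (SK) model [1] is given by Parisi's formula, proved by Guerra and Talagrand [2]. De Almeida and Thouless (AT) [3] predicted where its minimizer is replica symmetric (RS). For Ising spins, Lopatto recently confirmed that prediction [4] and showed that the minimizer otherwise has interval support [5, 6]; see also [7].

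Less is known for Boolean spins. Russo [8] found a line of first-order transitions in the RS solution and predicted that it survives replica symmetry breaking (RSB). Panchenko's Parisi formula for general spins [9] covers the model but does not identify the optimizer. Ground states were studied in [10, 11], and Erba et al. [12] analysed the fixed-density model with replicas. Albanese and Alessandrelli [13] derived RS and one-step RSB expressions and an AT condition. They found numerical evidence of no phase transition, and suggested that further breaking steps, possibly infinitely many, are needed.

The obstacle is that the density $M$ of occupied sites is itself an order parameter. At fixed $M$, the variational problem is that of an Ising model with an extra Gaussian field whose variance is proportional to $4M-1$. Below $M=1/4$ this variance is negative and the Ising arguments do not apply. At small fixed $M$ the AT criterion is actually false (Section S7). We show that the problematic densities are never selected in equilibrium. We first define the model and state the results. The proofs are in the Supplementary Material.

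As in [13], the Hamiltonian and the quenched pressure are

$$
\mathcal H_N(s)=-\frac1{2\sqrt N}\sum_{i,j=1}^NJ_{ij}s_is_j-H\sum_{i=1}^N s_i,\qquad
A(\beta,H)=\lim_{N\to\infty}\frac1N\,\mathbb E\log\sum_{s\in\{0,1\}^N}e^{-\beta\mathcal H_N(s)},
$$

with independent standard Gaussians $J_{ij}$. Throughout, $g$ is a standard Gaussian variable and

$$
\kappa=\beta^2/2,\qquad m(x)=(1+e^{-x})^{-1},\qquad w=m'=m(1-m).
$$

For a probability measure $\mu$ on $[0,M]$, write $\mu(t)=\mu([0,t])$ and let $u$ solve

$$
u_t+\tfrac\kappa2\big(u_{xx}+\mu(t)u_x^2\big)=0,\qquad u(M,x)=\log(1+e^x).
$$

Panchenko's theorem [9] states that

$$
A=\sup_{0\le M\le1}\big[F(M)+\beta HM\big],\qquad
F(M)=\inf_{\mu,\lambda}\Big[u(0,\lambda)-\lambda M-\frac\kappa2\int_0^Mt\,\mu(t)\,dt\Big].\tag{1}
$$

We call a maximizer $M$ an *equilibrium density*. The minimizing measure $\mu_M$ is unique and is called the *Parisi measure*.

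With $Y=\beta H+\frac\kappa2(M-q)+\sqrt{\kappa q}\,g$, the self-consistency equations, RS pressure and AT parameter of [13] read

$$
M=\mathbb E\,m(Y),\qquad q=\mathbb E\,m(Y)^2,\tag{2}
$$

$$
A^{RS}(M,q)=\mathbb E\log(1+e^Y)-\tfrac\kappa4(M^2-q^2),\qquad \alpha=\kappa\,\mathbb E\,w(Y)^2 .
$$

**Theorem 1.** *Let $\beta>0$ and $H\in\mathbb R$, and let $M$ be an equilibrium density.*

1. *If $M\le1/4$, then $\mu_M$ is a point mass.*
2. *The measure $\mu_M$ is a point mass if and only if some $q$ solves (2) with $\alpha\le1$. In that case $A=A^{RS}(M,q)$. Otherwise $A<A^{RS}(M,q)$ for every $q\in[0,M]$.*
3. *If $\mu_M$ is not a point mass, its support is a nondegenerate interval.*

The second theorem concerns the selection of $M$.

**Theorem 2.**

1. *For $H\ge-2/5$ the equilibrium density is unique and exceeds $1/4$, and $\beta\mapsto A(\beta,H)$ is not real-analytic on $(0,\infty)$. For $H\ge0$, the model is RS if and only if (2) has a solution $(M,q)$ with $\alpha\le1$, and any such solution gives $A=A^{RS}(M,q)$.*
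2. *For $\beta\ge15$ there is a field $H_c(\beta)<-2/5$ such that the equilibrium density is unique for $H\ne H_c$. For $H<H_c$ the phase is an RS gas with $M\le e^{5/4+\beta H}$. For $H>H_c$ it has $M>1/4$. Exactly these two phases coexist at $H_c$. For all large $\beta$, the dense phase at $H_c$ has full RSB.*

## Discussions

Theorem 1 turns the stability condition of [13] into an exact criterion, and it settles the number of breaking steps. Theorem 2 shows that there is a phase transition at $H=0$, although the simulations of [13] did not detect one. It also proves the low-temperature part of Russo's picture, in which a glass coexists with its vapour.

For $M\ge1/4$, interval support is a short deduction from Lopatto's inequalities [5, 6]. The main new work is the reduction to that range. It rests on a lower bound for $F'(M)$ that holds whatever the pattern of symmetry breaking.

Our statements concern the pressure and the Parisi measure; we do not identify the latter with the overlap law. We also do not locate the endpoint of the first-order line, or prove that the glass temperature is unique.

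## Supplementary Material

We write $\varphi$ and $\bar\Phi$ for the standard Gaussian density and upper tail, $h$ for the binary entropy, and

$$
B=\kappa M,\qquad L=\log\frac{1-M}M .
$$

All decimals are evaluations of elementary functions, of $\zeta(3)$, or of the normal distribution.

### S1. Preliminaries

By [9], $F(M)$ is the limiting zero-field pressure of the configurations with density near $M$. Hence $F(0)=F(1)=0$, and

$$
F/\beta\ \text{is nonincreasing in }\beta,\qquad h(M)\le F(M)\le h(M)+\kappa M^2/4.\tag{3}
$$

The last two bounds follow from Jensen's inequality.

Put $I(t)=\int_t^M\mu(s)\,ds$. Direct substitution gives

$$
u(t,x)=\log2+\frac x2+\frac{\kappa I(t)}8+U\Big(\frac{\kappa t}4,\ \frac x2+\frac{\kappa I(t)}4\Big),\tag{4}
$$

where $U$ solves the Ising equation $U_\tau+\frac12(U_{yy}+\mu U_y^2)=0$ with terminal value $\log\cosh y$. We can therefore use two standard facts [14].

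- The spatial derivatives of $u$ are bounded and depend continuously on $\mu$, and $u_{xx}>0$.
- The functional in (1) is strictly convex in $(\mu,\lambda)$.

For $0<M<1$ it is also coercive in $\lambda$. Its minimizer $(\mu_M,\lambda_M)$ is thus unique and continuous in $(\beta,M)$.

Let $dX_t=\kappa\mu(t)u_x\,dt+\sqrt\kappa\,dW_t$ with $X_0=\lambda$, and let $\Gamma(t)=\mathbb E\,u_x(t,X_t)^2$. Then $u_x(t,X_t)$ is a martingale and $\Gamma'=\kappa\,\mathbb E u_{xx}^2$. By the first-variation formula [15], $(\mu,\lambda)$ is the minimizer if and only if

$$
u_x(0,\lambda)=M,\qquad \operatorname{supp}\mu\subset\operatorname*{argmin}_t\int_t^M(\Gamma(s)-s)\,ds.\tag{5}
$$

Since $\Gamma(0)=M^2$ and $\Gamma(M)<M$, the support lies in $[M^2,M)$. On it, $\Gamma(t)=t$ and $\Gamma'(t)\le1$.

At the minimizer put $\chi=u_{xx}(0,\lambda)$. Itô's formula and an integration by parts give

$$
\chi=M-\Gamma(M)+\int_0^M\mu(t)\Gamma'(t)\,dt=M-\int t\,d\mu=I(0)\le M(1-M).\tag{6}
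$$

We shall also use the fact that the logistic law is a Gaussian scale mixture [16]. It is the law of $\sqrt V g$, where $V$ is independent of $g$ and $\mathbb Ee^{-k^2V/2}=\pi k/\sinh\pi k$. This transform gives

$$
\mathbb EV=\pi^2/3,\qquad \mathbb EV^{-1/2}=\sqrt{\pi/8},\qquad \mathbb EV^{-1}=7\zeta(3)/(2\pi^2).
$$

For $x,\sigma,\theta>0$ put $v=\sigma^2+V/\theta^2$ and $Z=x/\sqrt v$. Then

$$
\mathbb E\,m(\theta(\sigma g-x))=\mathbb E\bar\Phi(Z),\qquad
\theta\,\mathbb E\,w(\theta(\sigma g-x))=\mathbb E[Z\varphi(Z)]/x.\tag{7}
$$

Taking $\theta=1$ and $\mu=\delta_{\sigma^2/\kappa}$ in (1) gives

$$
F(M)\le\mathbb E(\sqrt v\,g-x)_++xM+\frac{(B-\sigma^2)^2}{4\kappa},\qquad 0\le\sigma^2\le B.\tag{8}
$$

### S2. Dependence on the density

**Lemma 1.** *For every $\mu$ and $t$, one has $u_{xx}(t,\cdot)=G\big((2u_x(t,\cdot)-1)^2\big)$ with $G$ positive, nonincreasing and concave on $[0,1)$.*

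The maximum-principle method below, and the inequality $R\ge0$, are from [5]. Inequalities of the same kind appear in [6, 17].

*Proof.* By (4) we may work with $U$. Put

$$
p=U_y,\qquad C=U_{yy},\qquad z=-\frac{C_y}{2C},\qquad a=z_y.
$$

Since $dC/d(p^2)=-z/p$, we must show that $z/p$ is nonnegative and nondecreasing for $y>0$. These are closed conditions on the derivatives of $U$, so we may assume that $\mu$ has finite support.

First, $\partial_y^jU/C$ is bounded for each $j\ge2$. This holds for $\log\cosh$. On a step where $\mu(t)=\vartheta$, the Cole–Hopf formula expresses $\partial^j_yU$ through joint cumulants of derivatives at the end of the step, under a tilted Gaussian law. In particular the new $C$ equals $\langle C\rangle+\vartheta\operatorname{Var}p$. Cumulants containing a derivative of order at least two are $O(\langle C\rangle)$, and the remaining term is $O(\vartheta\operatorname{Var}p)$. So the bound propagates.

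On such a step, define

$$
\mathcal L=-\partial_\tau-\tfrac12\partial_y^2-(\vartheta p-2z)\partial_y,\qquad R=a-\vartheta C,\qquad S=a_y+2za=C\,(a/C)_y .
$$

The equation for $U$ gives $\mathcal Lz=2\vartheta Cz$ and $\mathcal LC=\vartheta C^2-4z^2C$. Using $\mathcal Lf_y=(\mathcal Lf)_y+(\vartheta C-2a)f_y$ and $S=R_y+2zR$, we obtain

$$
\mathcal LR=-(2a-\vartheta C)R,\qquad \mathcal LS=-(8a-4\vartheta C)S+12azR .
$$

At the terminal time $a=C$, so $R\ge0$ and $S=0$. Going backward through an atom lowers $\vartheta$, which raises $R$ and leaves $S$ unchanged.

The maximum principle gives $R\ge0$. Hence $a\ge0$, and $z\ge0$ for $y\ge0$. Since $S$ is odd, the maximum principle on the half-line gives $S\ge0$ there. Thus $a/C$ is nondecreasing, and so is $z/p=\int_0^ya\big/\int_0^yC$. ∎

It follows that $G(P)/(1-P)$ is nondecreasing. Equivalently, $\log\frac{u_x}{1-u_x}$ is odd about $x=-\kappa I(t)/2$ and convex to the right of that point. For $M<1/2$ put $x_*=-\lambda_M-\kappa\chi/2>0$. This convexity gives

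$$
x_*\chi\ge M(1-M)L.\tag{9}
$$

**Lemma 2.** *The function $F$ is $C^1$ on $(0,1)$, with $F'=-\lambda_M$. It is strictly concave on $(\frac12-\frac1{\sqrt{12}},1)$ and on $(0,\min(1,1/\kappa))$. For $M<1/2$,*

$$
F'(M)=x_*+\frac{\kappa\chi}2\ge\frac{\gamma(M)^2}{\chi}+\frac{\kappa\chi}2\ge\beta\gamma(M),\qquad \gamma(M):=\sqrt{M(1-M)L}.\tag{10}
$$

*Proof.* The measure $\mu_M$ has no mass near zero. We may therefore translate it by a small $\varepsilon$ of either sign and use it as a trial measure at density $M+\varepsilon$. This gives

$$
F(M+\varepsilon)\le K(\varepsilon,x)-x(M+\varepsilon)-\frac\kappa2\int_0^M t\,\mu_M(t)\,dt-\frac{\kappa\varepsilon\chi}2,
$$

where $K(0,\cdot)=u(0,\cdot)$ and $K_\varepsilon=\frac\kappa2K_{xx}$.

Write $u_{xx}(0,\cdot)=c(u_x(0,\cdot))$, so that $c(M)=\chi$. Minimizing over $x$ and expanding, we find

$$
F(M+\varepsilon)\le F(M)-\lambda_M\varepsilon+\tfrac12\Delta\varepsilon^2+O(\varepsilon^3),\tag{11}
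$$

where

$$
\chi\Delta=\frac{\kappa^2}4\chi\,u_{xxxx}-\Big(\frac\kappa2u_{xxx}-1\Big)^2=-1+\kappa\chi c'(M)+\frac{\kappa^2}4\chi^3c''(M).
$$

The bound is locally uniform in $M$, and $\lambda_M$ is continuous. Hence $F'=-\lambda_M$, and (10) follows from (9).

It remains to show that $\Delta<0$ on the stated intervals. For $M\ge1/2$, Lemma 1 gives $c',c''\le0$. For $M<1/2$ it gives

$$
0\le c'\le\frac{\chi(1-2M)}{M(1-M)},\qquad c''\le-\frac{2c'}{1-2M}.
$$

With (6), these yield $\chi\Delta\le-1+\kappa M$. With $\omega=\kappa\chi^2/(2-4M)$, they also yield

$$
\chi\Delta\le-1+\kappa\chi c'(1-\omega)\le-1+\frac{2(1-2M)^2}{M(1-M)}\,\omega(1-\omega)_+\le-1+\frac{(1-2M)^2}{2M(1-M)} .
$$

The last expression is negative when $M>\frac12-\frac1{\sqrt{12}}=0.2113\ldots$ ∎

Since $M=\mathbb E\,m(X_M)$ and the drift of $X$ is bounded, $F'\to+\infty$ at $0$ and $F'\to-\infty$ at $1$. Together with $F\ge h$, this shows that equilibrium densities exist and lie in $(0,1)$. They satisfy

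$$
F'(M)=-\beta H,\qquad F(M)-MF'(M)=A\ge F(0)=0 .
$$

We call $M$ *excluded* if $F(M)<MF'(M)$. An excluded density is not an equilibrium density in any field.

We note that $\gamma$ is concave on $(0,\frac12)$, because $(\gamma^2)''=-2L-\frac{1-2M}{M(1-M)}<0$.

### S3. Criteria for replica symmetry

An *RS solution* at $(\kappa,M)$ is a pair $(q,x)$ such that $Y=x+\sigma g$, with $\sigma^2=\kappa q$, satisfies (2). One exists by the intermediate value theorem. We call it *exact* if $\mu=\delta_q$ and $\lambda=x-\kappa(M-q)/2$ form the minimizer.

**Lemma 3.** *(a) If $B\le8$, every RS solution has $\alpha<1$ and is exact. (b) If $M\ge0.155$, every RS solution with $\alpha\le1$ is exact.*

*Proof.* On $[0,q]$ the process $u_{xx}(t,X_t)$ is a martingale, so $\Gamma'\le\Gamma'(q)=\alpha$. Thus $\alpha\le1$ implies $\Gamma(t)\ge t$ there. By (5), it then suffices to prove $\Gamma(t)\le t$ on $[q,M]$.

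On $[q,M]$ we have $u_x(t,X_t)=m(Y_t)$, where $Y_q$ has the law of $Y$ and

$$
dY_t=\kappa\big(m(Y_t)-\tfrac12\big)dt+\sqrt\kappa\,dW_t .
$$

*(a)* We show that $\Gamma(t)=t$ implies $\Gamma'(t)<1$, which proves both claims.

Reweight the law by the martingale $m(Y_t)/M$, and write $\mathbb E^1$ for the new expectation. By Girsanov's theorem, $Y_t$ now has constant drift. With $r=t/M$ and $\psi=m(1-m)^2$,

$$
\mathbb E^1m(Y_t)=r,\qquad \Gamma'(t)=B\,\mathbb E^1\psi(Y_t).
$$

As $\psi\le4/27$, with equality at one point only, we may assume $B>27/4$.

Suppose $Br\le4/3$. Then $r<1/2$, so the tangent to $m(1-m)^2$ at $r$ lies above that function on $[0,1]$. Therefore

$$
\Gamma'\le Br(1-r)^2\le Br\,(1-Br/8)^2\le\tfrac43\big(\tfrac56\big)^2<1.
$$

Suppose $Br=\kappa t>4/3$. Let $\rho_t$ be the reweighted density of $Y_t$, and $J_t$ its Fisher information. Since $-(\log\rho_q)''=\sigma^{-2}+w$, we have $J_q\le\sigma^{-2}+\frac14$. Stam's inequality [18] gives $J_t^{-1}\ge J_q^{-1}+\kappa(t-q)$, and hence $J_t\le(\kappa t)^{-1}+\frac14\le1$.

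If $\mathcal R$ is the distribution function of $\rho_t$, then

$$
\int\rho_t^2=-\int(\mathcal R-\tfrac12)\rho_t'\le\sqrt{J_t/12}.
$$

Also $\int\psi^2\,dx=1/20$. By Cauchy–Schwarz, $\Gamma'(t)^4\le8^4/4800<1$.

*(b)* We may assume $B>8$. There are three cases.

*Case 1: $x^2\le\sigma^2+\sigma^4/2$.* We adapt the symmetrization argument of [4], with a different weight.

The transition kernel $T$ from $Y_q$ to $Y_t$ commutes with reflection and is reversible for $\nu(dy)=dy/w(y)$. The symmetrized law of $Y_q$ has $\nu$-density

$$
f(y)\propto e^{-y^2/2\sigma^2}\cosh(\eta y)\operatorname{sech}^2(y/2),\qquad \eta=|x|/\sigma^2 .
$$

For $y>0$,

$$
\eta\tanh(\eta y)\le\max(1,2\eta^2)\tanh(y/2)\le\tanh(y/2)+y/\sigma^2 .
$$

So $f$, like $w$, is nonincreasing in $|y|$. Consequently

$$
\alpha-\Gamma'(t)=\frac\kappa2\iint\big(f(y)-f(y')\big)\big(w(y)^2-w(y')^2\big)\,\nu(dy)\,T(y,dy')\ge0 .
$$

*Case 2: $x>\sqrt{\sigma^2+\sigma^4/2}$.* Here $q\ge M^2\ge1/4$ and $x\ge\sigma^2/2$. Therefore

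$$
M-q=\mathbb Ew(Y)\le\tfrac14\mathbb E\operatorname{sech}\big(\tfrac{\sigma^2}4+\tfrac{\sigma g}2\big)=\tfrac14e^{-\sigma^2/8}.
$$

It follows that $\Gamma'(t)\le\frac\kappa4(M-\Gamma(t))\le\frac\kappa4(M-q)\le\frac14\sigma^2e^{-\sigma^2/8}<1$.

*Case 3: $x<-\bar x$, where $\bar x=\sqrt{\sigma^2+\sigma^4/2}$.* We show that this case does not occur.

The Gaussian inequality $\operatorname{Var}m(Y)\ge\sigma^2(\mathbb Ew(Y))^2$ gives, for $r=q/M$,

$$
r\ge M\big(1+Br(1-r)^2\big)\ge0.155\big(1+8r(1-r)^2\big).
$$

The right side is concave on $[0,\frac13]$ and exceeds $r$ at both ends. Thus $r>1/3$ and $\sigma^2>8/3$.

If $\sigma^2\le4$, then $v\mapsto\bar\Phi(\bar x/\sqrt v)$ is concave for $v\ge\sigma^2$, since $\bar x^2\le3\sigma^2$. By (7),

$$
M\le\bar\Phi\Big(\frac{\bar x}{\sqrt{\sigma^2+\pi^2/3}}\Big)\le\bar\Phi(1.02)<0.154 .
$$

If $\sigma^2\ge4$, the bound $m(y)\le\frac12e^{y/2}$ gives $M\le\frac12e^{-\bar x/2+\sigma^2/8}\le\frac12e^{1/2-\sqrt3}<0.146$. Both conclusions contradict $M\ge0.155$. ∎

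### S4. Densities up to one quarter

**Proposition 4.** *The density $M$ is excluded in each of the following cases:*

- *(A) $M\le0.155$ and $B\ge8$;*
- *(B) $0.155\le M\le0.225$ and $\kappa\ge58$;*
- *(C) $0.225\le M\le1/4$ and $\kappa\ge64$.*

*In all other cases with $M\le1/4$, every RS solution has $\alpha\le1$ and is exact.*

By (3) and (10), once $F/M<\beta\gamma(M)$ holds at one temperature, $M$ is excluded at that temperature and at all lower ones.

**Proof of (A).** Here $L\ge1.6959$. By (3),

$$
F/M\le L+\eta+B/4,\qquad \eta=-M^{-1}\log(1-M)\le1.0866 .
$$

Put $B_*=2L/(1-M)$. If $8\le B\le B_*$, the middle expression in (10) is decreasing on $0<\chi\le M(1-M)$. By (6), $F'\ge L+B(1-M)/2$. This exceeds $F/M$, because $B(1-2M)/4\ge1.38>\eta$.

It remains to check $F/M<\beta\gamma$ at $B=\max(8,B_*)$. At $B=B_*\ge8$ this is the inequality just proved, since $\beta\gamma=2L$ there. If $B_*<8$, then $L<4$, and at $B=8$ it suffices that

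$$
L+3.0866<3.6769\sqrt L .
$$

This holds at $L=1.6959$ and at $L=4$, hence in between by concavity.

**Proof of (B).** The ratio $\varphi(z)^2/\bar\Phi(z)$ is maximal at the unique root $z=0.6120\ldots$ of $2z\bar\Phi(z)=\varphi(z)$. Its maximum is below $0.405$.

In (8), choose $x$ so that $\mathbb E\bar\Phi(Z)=M$. The first two terms then sum to $\mathbb E[\sqrt v\,\varphi(Z)]$, which is at most $\sqrt{0.405\,M\,\mathbb Ev}$ by Cauchy–Schwarz.

Take $\kappa=58$ and $\sigma^2=58M-5$, and use $2\sqrt t\le7+t/7$:

$$
\frac FM\le\sqrt{0.405\Big(58-\frac{5-\pi^2/3}M\Big)}+\frac{25}{232M}\le4.864+\frac{0.0301}M .
$$

The right side is convex. It is below $5.059$ at $M=0.155$ and below $4.998$ at $M=0.225$. The concave function $\beta\gamma$ exceeds $5.076$ and $5.001$ at these points. This proves (B).

**Proof of (C).** By Lemma 2, $F-MF'$ is nondecreasing on $[0.225,\frac14]$. So it is enough to treat $M=1/4$. Let $z=0.67449\ldots$ solve $\bar\Phi(z)=1/4$. Then $\varphi(z)=0.31777\ldots$ and $z\varphi(z)>0.2143$.

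*Step 1: an upper bound on $F$.* At $\kappa=64$, use (8) with $\sigma^2=10.5$ and $x=z\sqrt{\sigma^2+\pi^2/3}$. The map $v\mapsto\mathbb E(\sqrt v g-x)_+$ is concave for $v\ge x^2$, and $x^2<\sigma^2$. Hence

$$
F\le\varphi(z)\sqrt{10.5+\pi^2/3}+5.5^2/256<1.2984 .
$$

By (3), $4F\le b\sqrt\kappa$ for all $\kappa\ge64$, where $b=0.6492$.

*Step 2: consequences of not being excluded.* Suppose $F'\le4F$, and put $c=\sqrt\kappa\,\chi$. By (10),

$$
x_*\le\sqrt\kappa\,(b-c/2),\qquad x_*\chi\le c\,(b-c/2).\tag{12}
$$

Together with (9), which reads $x_*\chi\ge\frac3{16}\log3>0.2059$, this forces $c>0.55$.

Let $q_0=\min\operatorname{supp}\mu_M$, and now set $\sigma^2=\kappa q_0$. The variable $X_{q_0}$ is Gaussian with variance $\sigma^2$. Therefore $q_0=\Gamma(q_0)\ge M^2+\sigma^2\chi^2=\frac1{16}+c^2q_0$. It follows that $c<1$ and

$$
x_*^2/\sigma^2\le16\,(b-c/2)^2(1-c^2)<1.57.\tag{13}
$$

*Step 3: comparison with a logistic profile.* Put $p(y)=u_x(q_0,y-\kappa\chi/2)$. By symmetry,

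$$
\mathbb E\,p(x_*+\sigma g)=\tfrac34,\qquad \mathbb E\,p'(x_*+\sigma g)=\chi .
$$

Since $p-\frac12$ is odd and lies in $(0,\frac12)$ for $y>0$, there is $\theta>0$ with $\mathbb E\,m(\theta(x_*+\sigma g))=\frac34$.

The function $D(y)=p(y)-m(\theta y)$ is odd. By the convexity noted after Lemma 1, its only possible sign change on $(0,\infty)$ is from negative to positive. Up to a positive factor,

$$
\mathbb ED(x+\sigma g)=\int_0^\infty D(y)\sinh(xy/\sigma^2)\,e^{-y^2/2\sigma^2}dy .
$$

This integral vanishes at $x_*$. Differentiating in $x$ inserts the increasing factor $\sigma^{-2}y\coth(xy/\sigma^2)$, so the derivative at $x_*$ is nonnegative. By (7), with $Z=x_*(\sigma^2+V/\theta^2)^{-1/2}$,

$$
\mathbb E\bar\Phi(Z)=\tfrac14,\qquad x_*\chi\ge\mathbb E[Z\varphi(Z)].\tag{14}
$$

*Step 4: $Z$ is concentrated.* As a function of $\log V$, the variable $Z$ is Lipschitz with constant $x_*/(\sqrt{27}\,\sigma)$. Applying $(\log t)^2\le t+t^{-1}-2$ to a suitable multiple of $V$ gives

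$$
\operatorname{Var}\log V\le2\sqrt{\mathbb EV\,\mathbb EV^{-1}}-2=2\sqrt{7\zeta(3)/6}-2<0.37 .
$$

Thus $\operatorname{Var}Z\le\frac{0.37}{27}\,x_*^2/\sigma^2<0.022$.

Let $\bar z=\mathbb EZ$. Since $\bar\Phi''\le\varphi(1)$, (14) gives $\bar\Phi(\bar z)>0.247$, and so $\bar z<0.69$.

The function $f(t)=t\varphi(t)+(1-\bar z^2)\bar\Phi(t)$ has derivative $(\bar z^2-t^2)\varphi(t)$. Also $(t+0.69)\varphi(t)<0.436$ for $t\ge0$. Therefore

$$
f(Z)\ge f(\bar z)-0.218(Z-\bar z)^2\ge f(z)-0.218(Z-\bar z)^2 .
$$

Taking expectations, the terms containing $\bar\Phi$ cancel, and

$$
\mathbb E[Z\varphi(Z)]\ge z\varphi(z)-0.003\,x_*^2/\sigma^2 .
$$

*Step 5: contradiction.* Combining this with (12)–(14) gives

$$
c\,(b-c/2)+0.048\,(b-c/2)^2(1-c^2)>0.2143 .
$$

The first term increases up to $c=b$, where it is maximal. The second term is decreasing. On the intervals $[0.55,0.6]$, $[0.6,0.62]$ and $[0.62,1]$, their sum is therefore at most

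$$
0.20952+0.00469,\qquad0.21031+0.00375,\qquad0.21074+0.00341,
$$

respectively. Each sum is below $0.2143$. This proves (C).

**The remaining cases.** Lemma 3(a) covers $M\le0.155$. By Lemma 3(b), it remains to prove $\alpha\le1$ for $\kappa\le\kappa_0$ in each row of the following table. Here $\bar\Phi(z)=M$ and $k=z\varphi(z)$. The last two columns are evaluated at the left endpoint of the range.

| Range of $M$ | $\kappa_0$ | $k\ge$ | $E$ | $y$ | $\varphi(z)^2\le$ | $y^2(\frac8\pi+\kappa_0(M-y))\ge$ |
|---|---|---|---|---|---|---|
| $[0.155,0.19]$ | 58 | 0.2382 | 4.12 | 0.0993 | 0.05679 | 0.05696 |
| $[0.19,0.225]$ | 58 | 0.2265 | 4.80 | 0.0980 | 0.07365 | 0.07570 |
| $[0.225,0.25]$ | 64 | 0.2143 | 5.66 | 0.08965 | 0.08995 | 0.09008 |

Throughout each row,

$$
E\ge\frac{0.05563}{k^3},\qquad \kappa_0\,y(1+Ey^2)\le6,\qquad \frac{\varphi(z)^2}{y^2}-\frac8\pi\le\kappa_0(M-y).\tag{15}
$$

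The last inequality extends from the left endpoint because $\frac d{dM}\varphi(z)^2=2k<0.49<\kappa_0y^2$.

Take an RS solution with mean $-x<0$, and apply (7) with $\theta=1$. Put $s=x/z$ and $\xi=\varphi(z)/s$. We need three estimates.

First, $\bar\Phi$ is convex on $(0,\infty)$ and $t\mapsto t/\sqrt{1+\sigma^2t^2}$ is concave. So $z\le\mathbb EZ\le x/\sqrt{\sigma^2+8/\pi}$, that is,

$$
\sigma^2\le s^2-8/\pi .
$$

Second, $t\varphi(t)+(1-z^2)\bar\Phi(t)$ is maximal at $t=z$. So $\mathbb E[Z\varphi(Z)]\le k$, and therefore $q\ge M-\xi$.

Third, $6w^2=w-w''$, and $t^3(1-t^2)\varphi(t)<0.05563$ for $t\ge0$, with the maximum at $t^2=3-\sqrt6$. Hence

$$
6\,\mathbb Ew(Y)^2=\frac{\mathbb E[Z\varphi(Z)]}x+\frac{\mathbb E[Z^3(1-Z^2)\varphi(Z)]}{x^3}\le\xi(1+E\xi^2).
$$

Suppose $\alpha>1$ and $\kappa\le\kappa_0$. By (15), $\xi>y$, so $\sqrt{8/\pi}\le s<\varphi(z)/y$. Since $\alpha=\sigma^2\mathbb Ew(Y)^2/q$, the three estimates give

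$$
\Big(s^2-\frac8\pi\Big)\Big(1+\frac{E\varphi(z)^2}{s^2}\Big)-6\Big(\frac{Ms}{\varphi(z)}-1\Big)>0 .
$$

The left side is convex for $s\ge\sqrt{8/\pi}$, because $E\varphi(z)^2<0.6$. It is negative at $s=\sqrt{8/\pi}$, because $M/\varphi(z)>0.65$. It is nonpositive at $s=\varphi(z)/y$, by (15). This contradiction completes the proof of Proposition 4. ∎

### S5. Proof of Theorem 1

Part 1 is Proposition 4.

For part 2, suppose $\mu_M=\delta_q$. Then (5) and $\lambda_M=\beta H$ give (2) and $\alpha=\Gamma'(q)\le1$.

Conversely, a solution of (2) with $\alpha\le1$ is exact. This follows from Lemma 3(b) if $M\ge0.155$, and otherwise from Proposition 4(A) and Lemma 3(a). The statements about $A$ follow from uniqueness of the minimizer, since $A^{RS}(M,q)-\beta HM$ is the value of the functional in (1) at $(\delta_q,\beta H)$.

For part 3 we use the following result. Let $U$ solve the Ising equation with any nondecreasing coefficient in $[0,1]$. Let $Q(\tau)=\mathbb EU_y^2$ along the associated diffusion, started at any point. On an open interval where the coefficient is a positive constant,

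$$
Q(\tau)\le\tau Q'(\tau)\ \text{ and }\ Q''(\tau)=0\quad\Longrightarrow\quad Q'''(\tau)>0.\tag{16}
$$

For a nonzero starting point this is [6, Theorem 2.3], together with reflection symmetry. For the starting point zero it is the crossing property of [5]; see also [7].

By part 1 we have $M>1/4$. By (4), $Q(\tau)=4\Gamma(t)+1-4M$ with $\tau=\kappa t/4$. Suppose the support has a gap, corresponding to an interval $(\tau_1,\tau_2)$. Following [6], put

$$
D(\tau)=4(\Gamma(t)-t),\qquad n=D-\tau D'.
$$

At both ends of the gap, $D=0$ and $D'\le0$, so $n\ge0$ there. Moreover

$$
\int_{\tau_1}^{\tau_2}n\,\tau^{-2}d\tau=-\big[D/\tau\big]_{\tau_1}^{\tau_2}=0 .
$$

Hence $n$ attains a nonpositive minimum at an interior point. Since $n'=-\tau Q''$, at that point $Q''=0$ and $Q'''\le0$. Also $Q-\tau Q'=n+1-4M<0$. This contradicts (16), so the support is an interval. ∎

### S6. Proof of Theorem 2

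**Uniqueness for $H\ge-2/5$.** Let $M\le1/4$ be an equilibrium density. Comparing it with the density $1/4$ and using (10), we see that $-H$ is at least the average of $\gamma$ over $[M,\frac14]$. For $M=1/4$ this average means $\gamma(\frac14)$.

The average is concave in $M$, so it suffices to bound it at $M=1/4$ and at $M=0$. At the points $0,\ 0.025,\ 0.1,\ 0.15,\ 0.25$, the function $\gamma$ is at least $0,\ 0.298,\ 0.444,\ 0.470,\ 0.453$. By concavity, the trapezoid rule is a lower bound and gives $\int_0^{1/4}\gamma>0.1$. Therefore

$$
M\le1/4\quad\Longrightarrow\quad H<-2/5.\tag{17}
$$

For $H\ge-2/5$, uniqueness now follows from strict concavity of $F$ on $(\frac14,1)$.

If $H\ge0$, any solution of (2) has $M>1/2$. If also $\alpha\le1$, Lemma 3(b) gives $F'(M)=-\beta H$, so $M$ is the equilibrium density. With Theorem 1, this proves the criterion for $H\ge0$.

**Symmetry breaking at low temperature.** Consider solutions of (2) with $M>1/4$ and $H$ in a bounded set. They satisfy $\kappa/16\le\sigma^2\le\kappa$ and $M-q=\mathbb Ew(Y)\le1/(\sigma\sqrt{2\pi})$. So $\mathbb EY/\sigma$ stays bounded, and $\alpha$ is at least a positive constant times $\kappa/\sigma$. It therefore diverges as $\beta\to\infty$. By Theorem 1, these equilibrium phases have full RSB for all large $\beta$.

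**Non-analyticity.** Fix $H\ge-2/5$, and let $\beta_c$ be the infimum of the values of $\beta$ with RSB. It is finite by the preceding paragraph, and at least $4$ by Lemma 3(a). The optimizers are continuous in $\beta$, so the model is RS at $\beta_c$, with $\alpha\le1$.

Consider the analytic function

$$
\mathcal S(M,q,x)=\mathbb E\log\big(1+e^{x+\sqrt{\kappa q}\,g}\big)-xM+\tfrac\kappa4(M-q)^2+\beta HM .
$$

At the optimizer for $\beta_c$, we have $\mathcal S_{xx}=\chi>0$. The determinant of the Hessian in $(q,x)$ is

$$
\frac{\kappa\chi}2+\frac{\kappa^2}4\Big[\chi\big(\chi-6\mathbb Ew^2\big)-\big(\mathbb E\,w(1-2m)\big)^2\Big]>\frac{\kappa\chi}2(1-\alpha)\ge0 .
$$

Here we used $(\mathbb E\,w(1-2m))^2<\chi(\chi-4\mathbb Ew^2)$, which is the Cauchy–Schwarz inequality.

The local minimum of $\mathcal S$ over $(q,x)$ is thus analytic in $(M,\beta)$. Its second $M$-derivative is at most $\Delta<0$, because the trial measure used for (11) is again a point mass. Its local maximum over $M$ is therefore an analytic function $\hat A(\beta)$ near $\beta_c$.

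By continuity of the optimizers, near $\beta_c$ we have $A=\hat A$ at RS points and $A<\hat A$ at all other points. The two functions agree to the left of $\beta_c$ and differ along a sequence decreasing to $\beta_c$. Hence $A$ is not analytic at $\beta_c$.

**The first-order transition.** Let $\beta\ge15$, and let $M\le1/4$ be an equilibrium density. Proposition 4 gives $B<8$. By (17) and (3),

$$
\tfrac25\beta<-\beta H\le F(M)/M\le\log(1/M)+1+B/4.\tag{18}
$$

If $1\le B<8$, the right side is at most $\log\kappa+5/4$. This is less than $2\beta/5$ for $\beta\ge15$. Hence $B<1$, and (18) gives $M\le e^{5/4+\beta H}$.

All equilibrium densities therefore lie in $(0,1/\kappa)\cup(\frac14,1)$. By Lemma 2, each interval contains at most one of them in a given field.

Equilibrium densities are nondecreasing in $H$, and their graph is closed. They tend to $0$ as $H\to-\infty$ and exceed $1/4$ at $H=-2/5$. So there is exactly one field $H_c<-2/5$ at which both intervals contain an equilibrium density.

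Finally, the dense phase at $H_c$ satisfies $-H_c\le4F(M)/\beta$. By (3), this is bounded uniformly for $\beta\ge15$. The low-temperature argument above then shows that this phase has full RSB for all large $\beta$. ∎

### S7. The AT criterion fails at fixed density

The restriction to equilibrium densities in Theorem 1 is necessary. This agrees with the replica analysis of small densities in [12].

Let $M\to0$ with $\kappa M=16\log(1/M)$. For $q\le2M^2$ we have $\sigma\to0$, so $\mathbb Em(Y)^2/M^2\to1$ when $\mathbb Em(Y)=M$. Hence there is an RS solution with $q\le2M^2$, and it satisfies $\alpha\le\kappa q\to0$.

By Jensen's inequality, the value of this solution is at least

$$
h(M)+\tfrac\kappa4(M-q)^2=(5+o(1))\,M\log(1/M).
$$

On the other hand, applying (3) at $\beta/2$ gives

$$
F(M)\le2\big(h(M)+\kappa M^2/16\big)=(4+o(1))\,M\log(1/M).
$$

The solution is therefore AT-stable but not exact.
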